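# An exact marching scheme for autonomous analytic continuation of the quark Dyson–Schwinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuing a Dyson–Schwinger equation (DSE) to complex momenta seems to require finding the singularities of the unknown solution and steering the integration contour around them. We show that neither step is needed for the Landau-gauge quark DSE in rainbow truncation. Along lines $\operatorname{Re}p=\text{const}$, the equation becomes a Volterra system whose source is the Euclidean solution. We prove that all but countably many of these lines can be followed to infinity, at any coupling. An explicit marching scheme then computes the propagator, also beyond its singularities, with an error linear in the step size and in the error of the Euclidean input. The results cover the complete Maris–Tandy and Qin–Chang interactions, as well as gluons with complex poles.

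## 1 Introduction

Bound-state calculations need the quark propagator at complex momenta. There the loop contour has to avoid both the cuts produced by the angular integral and the singularities of the solution itself. Windisch, Gallien and Schwarzlmüller [1] proposed to locate these obstacles with a U-Net and to draw the contour with a reinforcement learning agent, in every iteration step. They gave proofs of concept on a known one-loop integrand and named the Landau-gauge quark DSE as their target.

Existing methods meet the same difficulty. The ray technique [2] breaks down at the first singular ray [3], and general contour deformations need the singularities as input [4]. Shell and Cauchy methods work inside a singularity-free parabola [5]. Evaluating the Euclidean loop at complex momentum [6] is exact only while the integrand stays regular, as it does for the infrared part of the Maris–Tandy model [7]. Spectral DSEs presuppose a representation of the propagator [8]. Marching with the Cauchy–Riemann equations is unstable [9]. Physics-informed networks [10] estimate pole positions by extrapolation, without error bounds.

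We replace the pipeline of [1] by three proved steps:

1. **PROOF (A):** Contours fixed in advance turn the DSE into a Volterra system (Proposition 1).
2. **PROOF (B):** Poles and cuts obstruct only countably many lines (Theorem 1).
3. **PROOF (C):** An explicit scheme converges on all other lines and is Lipschitz stable (Theorem 2).

Step (A) extends the idea of Fukuda and Kugo [11], who continued the ladder equation for massless exchange through its differential form; Atkinson and Blatt [12] found the complex branch points of that equation. The geometry of the angular cuts is known from [4]. In step (B) we use an approximate first integral, as in the theory of movable singularities [13], and a convexity function of the type used for beam equations [14]. We know of no earlier counterpart of Theorems 1 and 2 for interactions with cuts or with a nonzero infrared value.

The next three sections treat (A), (B) and (C), and the last one states the limitations.

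## 2 Fixed contours for the quark DSE in the complex domain (A)

### 2.1 Setting

Write $S^{-1}=i\gamma\cdot p\,A+B$, and let $x=p^2$, $y=q^2$, $z=(p-q)^2$. Put $\Phi=xA^2+B^2$, $\sigma_v=A/\Phi$, $\sigma_s=B/\Phi$ and $U=x^2A$. With a cutoff $\Lambda$, the rainbow DSE in Landau gauge reads

$$B=Z_2m_0+6\int_0^\Lambda\! dq\,q^3\sigma_s(y)\langle\mathcal G(z)\rangle,\qquad
U=Z_2x^2+2x\int_0^\Lambda\! dq\,q^3\sigma_v(y)\langle\mathcal G(z)W\rangle. \tag{1}$$

Here $W=\frac{x+y}2-z+\frac{(x-y)^2}{2z}$, the brackets denote the angular average, and $\mathcal G$ is the gluon propagator times $\frac43g^2/16\pi^2$ and any renormalization constants. We make two assumptions.

**(E)** A continuous solution of (1) with $\Phi\ne0$ is given on $0\le x\le\Lambda^2$.

**(G)** There are finitely many $\mu_j$ with $\operatorname{Re}\mu_j\ge m>0$, and a locally finite complex measure $\rho$ on the half-lines $\mu_j+[0,\infty)$, such that for every $H>0$

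$$\mathcal G(k^2)=\int_{\operatorname{Re}\mu\le H}\frac{d\rho(\mu)}{k^2+\mu^2}+\mathcal G_H(k^2), \tag{2}$$

with $\mathcal G_H(k^2)$ holomorphic for $|\operatorname{Im}k|<H$.

By Cauchy's formula, (G) holds if the only singularities of $\mathcal G(k^2)$ are finitely many nonreal simple poles and finitely many vertical cuts that point away from the real axis and have locally bounded boundary values. This includes massive and Gribov–Stingl gluons. It also includes the Maris–Tandy and Qin–Chang interactions [15], which have the form

$$\text{entire}+\text{entire}\big/\ln\!\big[e^2-1+(1+k^2/\Lambda_{\rm QCD}^2)^2\big].$$

From now on $p=\xi+i\eta$ and $q$ are scalars, and the dressing functions are even functions of them. It suffices to consider $\eta\ge0$.

### 2.2 The Volterra system

Take $H$ larger than all heights $\eta$ considered. Insert (2) into (1) and use

$$\frac W{z+\mu^2}=\frac{\varphi_\mu}{z+\mu^2}-1+\frac{(x-y)^2}{2\mu^2z},\qquad \varphi_\mu=\frac{x+y}2+\mu^2-\frac{(x-y)^2}{2\mu^2}.$$

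Three kinds of terms result.

*Regular terms* contain only polynomials, $\mathcal G_H(z)$ and $(\mathcal G_H(z)-\mathcal G_H(0))/z$. They are holomorphic for $|\eta|<H$, because $z=(p-q\cos\theta)^2+q^2\sin^2\theta$ stays in $\{k^2:|\operatorname{Im}k|<H\}$.

*Massive terms* contain

$$\Big\langle\frac1{z+\mu^2}\Big\rangle=\frac{x+y+\mu^2-R_\mu(p+q)R_\mu(p-q)}{2xy},\qquad R_\mu(k)=\sqrt{\mu+ik}\,\sqrt{\mu-ik}, \tag{3}$$

with principal square roots.

*The massless term* comes from $\langle1/z\rangle=1/\max(x,y)$. It contributes to $U$ the amount

$$\mathcal G(0)\,x\int_0^\Lambda dq\,q(x-y)^2\sigma_v-\mathcal G(0)\int_0^p dq\,q(x-y)^3\sigma_v. \tag{4}$$

Let $U_0$ be $U$ without the last term of (4). Let $B^E$ and $U^E$ be the right-hand sides of (1), evaluated at complex $p$ by these formulas with $q$ real and with the last integral in (4) stopped at $\xi$. They involve only the Euclidean solution.

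With $w=p-i\mu$, define

$$J_\mu[f]=\operatorname{sgn}(\operatorname{Re}w)\int_0^{\operatorname{Im}w}d\tau\,\sqrt{\tau(\tau+2\mu)}\;R_\mu(p+q)\,q f(q)\Big|_{q=w-i\tau}$$

if $\operatorname{Im}w>0$ and $|\operatorname{Re}w|<\Lambda$, and $J_\mu[f]=0$ otherwise.

**Proposition 1.** *Let $0<|\xi|<\Lambda$ and $\eta_0\ge0$. Suppose that no $\xi_j=\xi+\operatorname{Im}\mu_j$ equals $0$ or $\pm\Lambda$. Suppose also that $\sigma_v,\sigma_s$ are holomorphic near $\xi_j+i[0,\eta_0-m]$ whenever $|\xi_j|<\Lambda$ and $\eta_0\ge m$. Then $B$ and $U_0$ continue holomorphically to a neighbourhood of $\xi+i[0,\eta_0]$. On this segment, as far as $U$ continues with $\Phi\neq0$,*

$$\begin{aligned}B&=B^E+\frac6x\int d\rho(\mu)\,J_\mu[\sigma_s],\\ U&=U^E+2\int d\rho(\mu)\,J_\mu[\varphi_\mu\sigma_v]-\mathcal G(0)\int_\xi^p dq\,q(x-y)^3\sigma_v .\end{aligned}\tag{5}$$

*Proof.* We have to continue $I(p)=\int_0^\Lambda dq\,qf(q)R_\mu(p+q)R_\mu(p-q)$ for even $f$. The integrand has cuts at $q=\pm(w-i\tau)$ and $q=\pm(p+i\mu+i\tau)$, $\tau\ge0$. None of them meets $[0,\Lambda]$ if $\operatorname{Im}w<0$ or $|\operatorname{Re}w|>\Lambda$.

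Let $\operatorname{Im}w\ge0$ and $0<\operatorname{Re}w<\Lambda$. Follow the real axis, but detour closely around the segment from $\operatorname{Re}w$ to $w$. This contour avoids all four cuts and lies where $f$ is holomorphic. It is also admissible for nearby $p$, and one contour serves all $\mu$ on a half-line. It therefore defines the holomorphic continuation.

Now shrink the detour onto the cut. On its left and right sides, $R_\mu(p-q)=\pm i\sqrt{\tau(\tau+2\mu)}$. So the detour adds $-2J_\mu[f]$ to the real integral. If $\operatorname{Re}w<0$, the substitution $q\to-q$ gives the same result with the extra sign included in $J_\mu$.

By (3), $I$ enters $B$ with the factor $-3/x$ and $U$ with the factor $-1$. This gives (5). ∎

As a check, take $\mu$ real, $f=1/(q^2+M^2)$, $\eta>M+\mu$ and $\xi\downarrow0$. Then $2J_\mu[f]/x$ has imaginary part $-\pi\eta^{-2}\sqrt{(\eta^2-(M+\mu)^2)(\eta^2-(M-\mu)^2)}$, which is Cutkosky's result for the scalar bubble.

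The terms $J_\mu$ use only values at least $m$ below the current height. The massless term has no such delay. Differentiating it four times with respect to $x$ gives $U''''=U_0''''-3\mathcal G(0)\sigma_v$, that is,

$$U''''=F+\frac a{U-\beta}+\frac a{U+\beta},\qquad F=U_0'''',\quad a=-\tfrac32\mathcal G(0)\,x,\quad\beta=ip^3B. \tag{6}$$

The condition $\Phi\ne0$ means $U\ne\pm\beta$.

## 3 Poles and branch cuts obstruct only countably many lines (B)

**Theorem 1.** *Assume (E) and (G). For every $H>0$ there is a closed countable set $E\subset[-\Lambda,\Lambda]$ such that $A$ and $B$ continue holomorphically, with $\Phi\ne0$, to a neighbourhood of $\big((-\Lambda,\Lambda)\setminus E\big)+i[0,H]$. In particular, all but countably many vertical lines can be followed to infinity.*

The difficulty is that the movable singularities of (6) might pile up into a natural boundary. The following statement excludes this.

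**Proposition 2.** *Let $\gamma$ be a smooth arc ending at $x_*$. Let $F,a,\beta$ be holomorphic near $x_*$, with $a(x_*)\beta(x_*)\ne0$. Suppose that $U\ne\pm\beta$ solves (6) along $\gamma$ but does not extend to $x_*$ as such a solution. Then it extends as such a solution to a sector with vertex $x_*$ and opening greater than $\pi$, centred on the incoming direction.*

We parametrize $\gamma$ by arc length $t<T$ and keep only a short, nearly straight final piece. Primes denote $d/dx$ and dots $d/dt$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the coefficients and on $\gamma$, unless stated otherwise.

Let $u$ be one of $u_\pm=U\mp\beta$. Where $U$ is bounded and stays away from the other root, it satisfies the *one-root equation*

$$u''''=a/u+b,\qquad |u|,|b|\lesssim1, \tag{7}$$

with $b$ holomorphic in $(x,u)$.

### 3.1 Three lemmas

The first lemma says that $U$ is almost a cubic polynomial unless it meets a root slowly.

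**Lemma 1.** *Let $I$ be a subarc of length $\delta\le c\alpha$, where $c$ is a small constant. Suppose that at each point of $I$, each of $u_\pm$ satisfies one of*

$$|u|\ge\alpha\delta,\qquad |u'|\ge\alpha,\qquad |uu''|\ge\alpha^2 .$$

*Then $\int_I|U'''-J|\,dt\lesssim\delta/\alpha+\delta^2$ for some constant $J$. Under (7), the same holds for $u$, with the hypothesis on that root only.*

*Proof.* Let $\omega$ be the minimum of the integral over $J$. We may assume $\omega\le c_1\alpha/\delta$ with $c_1$ small. Indeed, subarcs inherit the hypothesis, and the resulting bound keeps $\delta\omega/\alpha$ from reaching $c_1$ as the subarc grows from a point to $I$.

For each root there is then a polynomial $f$ of degree at most two with $|u'-f|\le2c_1\alpha$ and $|u''-f'|\le2c_1\alpha/\delta$. It suffices to find a primitive of $a/u$ with $L^1$ norm $\lesssim\delta/\alpha$.

At distance $d$ from the nearest zero of $f$, we have $|f'|\le2|f|/d$ and $|f|\asymp\psi(d)$, with $\psi(d)/d$ nondecreasing. Cover $\{|f|\ge\alpha/2\}$ by subarcs $I_k$ of bounded overlap and length $\ell_k\asymp\min(\delta,d)$, on which $f$ is within 10% of a constant $f_k$. Summing geometric series over dyadic $d$ gives

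$$\sum_k|f_k|^{-1}\lesssim1/\alpha,\qquad\int_{|f|\le\alpha/2}|f'|\,dt\lesssim\alpha .$$

Both bounds are immediate if $f$ is constant. Choose cutoffs $\chi_k$ on the $I_k$, with slopes $\lesssim1/\ell_k$, that sum to one on $\{|f|\ge\alpha/2\}$.

Where $|f|\le\alpha/2$, we have $|u'|<\alpha$, so $1/|u|\le1/(\alpha\delta)+|u''|/\alpha^2$. The integral of this is $\lesssim1/\alpha$.

On $I_k$, the function $u$ moves in a nearly fixed direction. Hence $\arg u$ varies by less than $2\pi$, and $|u|\asymp|u(t_k)|+|f_k||t-t_k|$, where $t_k$ minimizes $|u|$. A suitable branch of $L=\log\big(u/(|u(t_k)|+|f_k|\ell_k)\big)$ therefore has $\int_{I_k}|L|\,dt\lesssim\ell_k$. Write

$$\chi_ka/u=(L\chi_ka/u')'-L\,(\chi_ka/u')'.$$

Since $|(\chi_ka/u')'|\lesssim1/(\ell_k|f_k|)$, this has the primitive $L\chi_ka/u'+O(1/|f_k|)$. Its $L^1(I)$ norm is $\lesssim\delta/|f_k|$. Summing over $k$ finishes the proof. ∎

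**Lemma 2.** *Assume (7). Put $k=(1/a)'$ and $v=\dot x^{-3/2}u$, and define*

$$\mathcal E=\frac{u'u'''-u''^2/2}{a}-k\,u'u'',\qquad K=\operatorname{Re}(\bar v\ddot v)-|\dot v|^2 .$$

*Then*

$$|(\mathcal E-\log u)'|\lesssim1+|u'|^2+|u''|^2,\qquad \ddot K\le-\tfrac12|\ddot v|^2+C(1+|\dot v|^2). \tag{8}$$

*Proof.* Differentiation gives $(\mathcal E-\log u)'=bu'/a-k'u'u''-\frac32ku''^2$ and $\ddot K=\operatorname{Re}(\bar v\,d^4v/dt^4)-|\ddot v|^2$. The factor $\dot x^{-3/2}$ removes the third derivative from the equation for $v$, so that

$$d^4v/dt^4=\dot x^{5/2}u''''+O(|v|+|\dot v|+|\ddot v|).$$

Finally, $v$ and $\bar v u''''$ are bounded. ∎

**Lemma 3.** *Assume (7).*

*(a) There are constants $M_0,\delta_0>0$ with the following property. If, on an arc of length at most $\delta_0$, $\mathcal E$ stays in a half-plane at distance at least $M_0$ from the origin, then $\arg u$ changes by at most $M_0$ between the ends.*

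*(b) If $u,u'\to0$ and $\operatorname{Re}\mathcal E\to-\infty$ as $t\to T$, then $u''\to\infty$, $uu''/u'^2\to\frac12$ and $u'u'''/u''^2\to0$.*

*Proof.* Consider arcs $I_n$ with lengths tending to zero, on which $\mathcal E$ stays in half-planes whose distances from the origin tend to infinity. Take $x_n=x(t_n)\in I_n$ and put $s=x-x_n$. We pass to subsequences freely.

Call a side of $x_n$ in $I_n$ *tame* if two conditions hold on it: the oscillation of $\arg u$ is bounded uniformly in $n$, and $|u|+|u'|$ has a positive lower bound, which may depend on $n$. We show that one side is tame.

*Step 1: a local scale.* Let $N=|u(x_n)|+r|u'(x_n)|$. Increase $r$ until the window $|t-t_n|\le r$ reaches an end of $I_n$, or until $r\max|u'-u'(x_n)|=N/100$ on it. On the window, one of two alternatives holds:

- $u'$ is within 10% of $u'(x_n)$, and $|u'|\ge N/(20r)$;
- $u$ is within 20% of $u(x_n)$, and $|u|\ge N/2$.

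So if the window reaches an end, that side is tame. Otherwise $N\lesssim1$, and on the window $|u'|\lesssim N/r$ and the pointwise hypothesis of Lemma 1 holds with $\alpha=N/(20r)$.

We claim that $N/r^2\to\infty$. If not, apply Lemma 1 on a subarc of length $\delta\asymp\alpha$. There $u'$ is within $O(\delta)$ of a quadratic polynomial of size $O(\delta)$. Hence $|u''|\lesssim1$, and $|u'''|\lesssim1/\delta$ at some point. At that point $|\mathcal E|\lesssim1$, a contradiction.

*Step 2: a limiting polynomial.* Set $\hat u(\zeta)=u(x_n+\dot x(t_n)r\zeta)/N$. The rescaled arcs converge to the real line. By Lemma 1, $\hat u$ converges in $C^2$ on the window to a polynomial $Q$ of degree at most three. The choice of $r$ forces degree two or three, with no multiple zero in $[-1,1]$.

The convergence extends to any larger compact interval that contains no multiple zero of $Q$. Indeed, while $|\hat u|+|\hat u'|$ stays above half the minimum of $|Q|+|Q'|$, Lemma 1 applies with $\alpha$ a small multiple of $N/r$. It puts $\hat u$ within $o(1)$ of a cubic, which must tend to $Q$, so the lower bound is never lost. Away from zeros of $Q$, the rescaled equation gives convergence in $C^3$.

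Near each point of such an interval, $\hat u$ or $\hat u'$ is close to a nonzero constant. The oscillation of $\arg u$ on the interval is therefore bounded.

As $Q$ has at most one multiple zero, one of the two half-lines is free of them. We follow that side. Fix a small $\kappa>0$. At a large fixed $|\zeta|$, the leading monomial of $Q$ dominates. Unless $I_n$ has already ended, we are then in one of the next two situations.

*Step 3: the cubic regime.* Suppose that at some $s_0$ we have $u^{(i)}=(1+O(\kappa))(Js^3/6)^{(i)}$ for $i\le3$, with $|Js_0|\to\infty$. While $|u|\ge|Js^3|/12$, equation (7) changes $u'''$ by only $O(|Js_0^2|^{-1})=o(|J|)$. Integration shows that these relations persist along the rest of the arc, so the side is tame. This step does not use the assumption on $\mathcal E$.

*Step 4: the quadratic regime.* Put $\varepsilon=su'''/u''$, $P_1=u'/(su'')$ and $P_0=u/(s^2u'')$. Suppose that at $s_0$ we have $|\varepsilon|<\kappa$, $P_1=1+O(\kappa)$ and $P_0=\frac12+O(\kappa)$. One computes

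$$sP_1'=1-P_1-\varepsilon P_1,\qquad sP_0'=P_1-2P_0-\varepsilon P_0 .$$

Since $ds/s$ is nearly positive, the estimates on $P_0$ and $P_1$ persist while $|\varepsilon|\le\kappa$. During this time $\mathcal E=-(1+O(\kappa))u''^2/(2a)$. The half-plane condition thus makes $|u''|$ large and confines $\arg u''$. So $\arg u$ is confined and $|u'|$ is bounded below.

If $|\varepsilon|$ reaches $\kappa$ at $s_1$, rescale by $\zeta=s/s_1$ and divide $u$ by $s_1^2u''(s_1)$. As $u''(s_1)\to\infty$, the result converges near $\zeta=1$ to a polynomial $\zeta^2/2+O(\kappa)(1+|\zeta|)^3$ of degree exactly three. By Rouché's theorem, two of its zeros lie in $|\zeta|<\frac12$, so it has no multiple zero on $[1,\infty)$. The extension argument of Step 2 now leads to Step 3. Again the side is tame.

*Proof of (a).* If (a) fails, there are such arcs on which the change of $\arg u$ tends to infinity. Choose $x_n$ to halve this change. Then neither side is tame, a contradiction.

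*Proof of (b).* Take any $t_n\to T$ and $I_n=[T-\sqrt{T-t_n},T)$. The forward side is not tame, because $u,u'\to0$. Hence the window reaches neither end, and $Q$ has a multiple zero $\zeta_0>0$.

If $Q$ had degree three, Step 3 would apply backwards up to a fixed point of $\gamma$. It would give $|u'''|\asymp N/r^3\to\infty$ there, which is absurd. So $Q$ is a multiple of $(\zeta-\zeta_0)^2$. Convergence in $C^3$ at $\zeta=0$, together with $N/r^2\to\infty$, gives (b). ∎

### 3.2 Proof of Proposition 2

Fix $\alpha_0>0$, small in terms of $|\beta(x_*)|$. For $\alpha\le\alpha_0$, call a point *$\alpha$-slow* for $u_\pm$ if

$$|u|\le\alpha^2,\qquad|u'|\le\alpha,\qquad|uu''|\le\alpha^2 .$$

Lemma 1 applies on every arc of length at most $c\alpha$ that has no $\alpha$-slow interior point.

**Case 1: for some $\alpha$, there are no $\alpha$-slow points near $T$.** By Lemma 1, $U'''$ is integrable up to $T$, so $U$, $U'$ and $U''$ have limits. Since the solution does not extend, $u\to0$ for one root. The absence of slow points forces $u'(T)\ne0$. Equation (7) then gives $u'''=O(|\log(T-t)|)$.

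In the remaining cases, $\alpha$-slow points accumulate at $T$ for every $\alpha$. We first examine a *gap*, that is, a maximal arc without $\alpha$-slow points, of length $\delta\le c\alpha$. Let its ends be $x_1,x_2$, and put $d=x_2-x_1$. By Lemma 1, $U$ differs by $O(\delta^{2-i})$ in the $i$-th derivative, $i\le2$, from the cubic that matches its values and slopes at the ends. The same holds for $u$.

*Both ends slow for the same root.* With $D=u(x_2)-u(x_1)$, the interpolation formula gives $u''=\pm6D/d^2+O(\alpha/\delta)$ at the ends. At one end, $|u|\ge|D|/2$. So $|uu''|\le\alpha^2$ implies $|D|\lesssim\alpha\delta$, and hence

$$|u'|\lesssim\alpha,\qquad|u|\lesssim\alpha^2\quad\text{throughout the gap.} \tag{9}$$

*Ends slow for different roots.* We call such a gap a *crossing*. Now $D=U(x_2)-U(x_1)$ is close to $\pm2\beta(x_*)$, and

$$U=U(x_1)+D(3\lambda^2-2\lambda^3)+O(\delta),\qquad\lambda=(x-x_1)/d .$$

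The errors in $U'$ and $U''$ are $O(1)$ and $O(1/\delta)$. Near the midpoint $U''''$ is bounded, so the error in $U'''$ there is $O(\delta^{-2})$. At the midpoint, for either root,

$$|u|\asymp1,\qquad|u^{(i)}|\lesssim\delta^{-i}\ \ (i\le3),\qquad\mathcal E=-\frac{18D^2}{a\,d^4}+O(\delta^{-3}). \tag{10}$$

**Case 2: $\alpha_0$-slow points of both roots accumulate at $T$.** We show that this is impossible. There is an infinite sequence of successive crossings, whose lengths satisfy $\sum\delta_n<\infty$. Let $e_n=|18D^2/(ad^4)|\asymp\delta_n^{-4}$ be the size of the leading term in (10).

Let $\Gamma$ be the arc between the midpoints of crossings $n$ and $n+1$, and put $\delta=\min(\delta_n,\delta_{n+1})$. By (9) and the form of a crossing, (7) holds on $\Gamma$ for one root, and $\int_\Gamma|u'|^2dt\lesssim1/\delta$. By (10), $|\dot K|\lesssim\delta^{-3}$ at both ends. The second inequality in (8) then gives $\int_\Gamma|u''|^2dt\lesssim\delta^{-3}$. The first shows that $\mathcal E-\log u$ oscillates by $O(\delta^{-3})$ on $\Gamma$.

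It follows that $|\operatorname{Im}\mathcal E|\ge M_0$ whenever $\arg u$ lies outside a certain interval of length $O(\delta^{-3})$. By Lemma 3(a), $\arg u$ cannot move more than $M_0$ beyond this interval without returning to it. Its total change on $\Gamma$ is therefore $O(\delta^{-3})$. Since $|u|\asymp1$ at both ends,

$$|e_{n+1}-e_n|\lesssim\delta^{-3}\lesssim\delta\,\max(e_n,e_{n+1}).$$

Thus $|\log e_{n+1}-\log e_n|\lesssim\delta_n$ for large $n$, and $e_n$ is bounded. This contradicts $\delta_n\to0$.

**Case 3: near $T$, all $\alpha_0$-slow points belong to one root.** Applying (9) for every $\alpha$ gives $u,u'\to0$. We claim that $u''$ is square integrable up to $T$.

Otherwise (8) gives $\dot K\to-\infty$, so $K$ eventually decreases. Since $K=\frac12\frac{d^2}{dt^2}|v|^2-2|\dot v|^2$, its mean over $(t,T)$ tends to zero. Hence $K>0$ near $T$. But

$$K/|v|^2=\tfrac{d^2}{dt^2}\log|v|-2\big(\tfrac d{dt}\arg v\big)^2 .$$

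So $\log|v|$ is convex near $T$ and therefore bounded below. This contradicts $v\to0$ and proves the claim.

By (8), $\mathcal E-\log u$ is now bounded, so $\operatorname{Re}\mathcal E\to-\infty$ and Lemma 3(b) applies. It gives $u'/u''\to0$ and $(u'/u'')'\to1$. Hence $u'/u''\sim x-x_*$ and $u\sim u''(x-x_*)^2/2$.

**The sector.** For $x_1\in\gamma$ near $x_*$, put $s_1=x_1-x_*$ and $\hat u(\zeta)=u(x_*+s_1\zeta)/u(x_1)$. Then

$$\hat u''''=\frac{s_1^4}{u(x_1)^2}\Big(\frac a{\hat u}+u(x_1)\,b\Big).$$

In Cases 1 and 3, the prefactor tends to zero as $x_1\to x_*$. The initial data at $\zeta=1$ tend to those of $\zeta$ in Case 1 and of $\zeta^2$ in Case 3.

By continuous dependence, $\hat u$ extends holomorphically and without zeros to $\frac12\le|\zeta|\le2$, $|\arg\zeta|\le\frac{3\pi}4$. These extensions agree along $\gamma$, and hence on their overlaps. Together they cover a sector of opening $4\pi/3$. ∎

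### 3.3 Proof of Theorem 1

We construct sets $E_n$ for the heights $H=nm$.

In the strip $|\eta|<m$, the functions $B$ and $U_0$ are holomorphic. By (4), $U$ is four times differentiable and solves (6) at real $p$ with $0<|p|<\Lambda$, so it is analytic there. We may thus take $E_0=\{0,\pm\Lambda\}$. Also $B(0)\ne0$ by (E), so $B$ vanishes identically on no interval.

Given $E_n$, the set

$$E'=[-\Lambda,\Lambda]\cap\Big(E_n\cup\bigcup_j(E_n-\operatorname{Im}\mu_j)\Big)$$

is closed and countable. For $\xi\notin E'$, Proposition 1 continues $B$ and $U_0$ up to height $(n+1)m$.

Solve (6) upwards along each such line. Let $h(\xi)$ be the height at which the solution with $\Phi\ne0$ stops, and put $h=\infty$ if it includes the height $(n+1)m$. The set $\{h=\infty\}$ is open, so $E_{n+1}=E'\cup\{h<\infty\}$ is closed. It remains to count the lines that stop.

If $\mathcal G(0)=0$, then $U=U_0$. The lines stop at zeros of the holomorphic function $\Phi\not\equiv0$, and these are countable.

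If $\mathcal G(0)\ne0$, only countably many lines stop at zeros of $B$. At any other stopping point Proposition 2 applies. Nearby lines enter its sector on the same branch, and the sector contains them up to and including the height $h(\xi)$. Hence $h(\xi')>h(\xi)$ for all $\xi'\ne\xi$ close to $\xi$.

Each such $\xi$ is the unique minimum point of $h$ on some interval with rational ends. So there are only countably many. ∎

## 4 Automated continuation with an error bound (C)

Fix a target $\xi+iH$ and an integer $n\ge H/m$, with $\xi\notin E_n$. A value of $\xi$ drawn from any continuous distribution has this property with probability one, so $E_n$ need not be known.

The system (5) closes on finitely many segments. They are based at the points

$$\xi+\operatorname{Im}\mu_{j_1}+\dots+\operatorname{Im}\mu_{j_l},\qquad lm<H,$$

whose partial sums all lie in $(-\Lambda,\Lambda)$, and they have heights $H-lm$. By the construction of $E_n$, none of them meets a singularity. If all $\mu_j$ are real, there is just one segment.

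With $Y=(B,U)$ and $\sigma=(\sigma_s,\sigma_v)$, equation (5) takes the form

$$Y(\xi',\eta)=Y^E(\xi',\eta)+\sum_{\xi''}\int_0^\eta d\nu\;\mathcal K_{\xi'\xi''}(\eta,\nu)\,\sigma(\xi''+i\nu).$$

The kernels $\mathcal K$ are explicit and bounded, and they do not depend on the solution. Choose a step $\Delta$. Compute $\tilde Y^E$ from approximate Euclidean functions $\tilde\sigma$, and set, for $l=0,1,2,\dots$,

$$\tilde Y(\xi',l\Delta)=\tilde Y^E(\xi',l\Delta)+\sum_{\xi''}\sum_{j<l}\Big[\int_{j\Delta}^{(j+1)\Delta}\!\!d\nu\,\mathcal K_{\xi'\xi''}(l\Delta,\nu)\Big]\,\sigma\big[\tilde Y(\xi'',j\Delta)\big]. \tag{11}$$

Here $\sigma[\tilde Y]$ is computed algebraically from $\tilde Y$. The scheme is explicit and makes a single pass.

**Theorem 2.** *Let $\epsilon=\|\tilde\sigma-\sigma\|_{L^1(0,\Lambda)}$. There is a constant $C$, depending on $\mathcal G$, the exact solution and the target, such that for all sufficiently small $\epsilon$ and $\Delta$ the scheme (11) is well defined and*

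$$|\tilde Y-Y|\le C(\epsilon+\Delta)$$

*at all grid points. The input $\tilde\sigma$ need not be analytic, or even continuous.*

*Proof.* The segments are compact, and $p\ne0$ and $\Phi\ne0$ on them. So $\sigma[\cdot]$ is Lipschitz in a fixed neighbourhood of the exact solution, and the exact $\sigma$ is Lipschitz in $\nu$.

The kernels defining $Y^E$ are bounded for real $q\in[0,\Lambda]$, so $|\tilde Y^E-Y^E|\le C_1\epsilon$. Replacing the exact $\sigma$ by its value at the lower end of each cell costs at most $C_1\Delta$.

Let $d_l$ be the largest error at height $l\Delta$. As long as the earlier iterates lie in the Lipschitz neighbourhood,

$$d_l\le C_1(\epsilon+\Delta)+C_2\Delta\sum_{j<l}d_j .$$

By induction, $d_l\le C_1(\epsilon+\Delta)e^{C_2H}$. For small $\epsilon+\Delta$, this also keeps the iterates in that neighbourhood. ∎

Analytic continuation of a general function from real data is ill-posed. Theorem 2 avoids this because the data enter only through bounded integrals, while the DSE supplies all complex values.

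## 5 Conclusions and outlook

For the rainbow quark DSE, the detection and the contour search proposed in [1] can both be omitted. Under (E) and (G), the Euclidean solution extends to the strip $|\operatorname{Re}p|<\Lambda$ with at most countably many vertical lines removed. At each finite height the removed lines form a closed set of zero area, so no natural boundary blocks the continuation. The recursion (11) computes this continuation with an error $O(\epsilon+\Delta)$.

The results have the following limits.

- They describe one sheet, with cuts that are vertical in $p$. The timelike axis $\xi=0$ is approached from the side.
- The constant $C$ is not uniform as a line approaches a singularity.
- We have not implemented the scheme, and we make no claim about its practical cost.
- The proofs do not cover a gluon continuum starting at zero mass, vertices that depend on the quark propagator, or the coupled ghost–gluon system. In those cases the delay or the fixed kernel used here is lost, and the problem remains open.
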